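\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vf}{\boldsymbol{\phi}}
\newcommand{\pt}{\partial_t}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
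\newcommand{\cR}{\mathcal{R}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}

\title{Global $\kappa$-entropy solutions to compressible Navier--Stokes
systems with degenerate viscosities:\\ one approximation and one limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short and self-contained proof of the
theorem of Bresch, Desjardins and Zatorska on global $\kappa$-entropy
solutions to the barotropic Navier--Stokes equations with degenerate
viscosities and singular pressure on the three-dimensional torus. No term is
added to the equations and no coefficient is smoothed. We solve the mass
equation exactly, test the momentum equation against a finite-dimensional
space, and require the velocity $\vu+2\kappa\nabla\varphi(\vr)$ to lie in that
space. One application of Schauder's theorem solves this problem on the whole
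time interval, and one passage to the limit gives the result. The same scheme
proves the companion theorem for a power-law pressure with turbulent drag.

\medskip
\noindent{\bf Keywords.} Compressible Navier--Stokes, degenerate viscosities,
$\kappa$-entropy, singular pressure, Galerkin method.

\section{Introduction}

When the viscosities of a compressible fluid satisfy
$\lambda(\vr)=2(\vr\mu'(\vr)-\mu(\vr))$, smooth flows obey a second balance law
besides that of energy. This is the BD entropy, found by {\sc D.~Bresch},
{\sc B.~Desjardins} and {\sc C.-K.~Lin} \cite{BDL,BD04}. It controls the
velocity $\vu+2\nabla\varphi(\vr)$, where $\varphi'(s)=\mu'(s)/s$, and hence the
gradient of the density. Stability of weak solutions follows in the presence of
a singular pressure \cite{BD07}, of a drag force \cite{BDG}, or of the
additional estimate of {\sc A.~Mellet} and {\sc A.~Vasseur} \cite{MV}. The
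harder part of an existence proof has been to construct approximate solutions
that retain the entropy. Constructions based on artificial diffusion and
high-order capillarity go back to \cite{BD06,Za} and remain in use \cite{BKT}.

{\sc D.~Bresch}, {\sc B.~Desjardins} and {\sc E.~Zatorska} \cite{BDZ} replaced
the two balance laws by one convex combination, the $\kappa$-entropy, and
proved global existence for general viscosities with either a singular pressure
or a drag force. They treat $2\nabla\varphi(\vr)$ as an independent unknown,
mollify the coefficients twice, and add a hyperviscosity and a $4$-Laplacian.
They then take four successive limits, identify the extra unknown along the
way, and refer to earlier stability results for the last limit. Systems with
neither singular pressure nor drag were solved afterwards by {\sc A.~Vasseur}
and {\sc C.~Yu} \cite{VY}, by {\sc J.~Li} and {\sc Z.~Xin} \cite{LX}, and in
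\cite{LV,BVY}. We do not consider them here, but note that the construction in
\cite{BVY} starts from that of \cite{BDZ}.

This paper gives a simpler proof of both existence theorems of \cite{BDZ}. If
the mass equation holds exactly, the defect in the $\kappa$-entropy balance is
the residual of the momentum equation tested against the single field
$\vw=\vu+2\kappa\nabla\varphi(\vr)$. So let $X_N$ be a space of trigonometric
polynomials, and impose
\[
 \text{the mass equation},\qquad
 \text{the momentum equation tested on }X_N,\qquad \vw(t)\in X_N .
\]
The $\kappa$-entropy balance then holds with equality, and it suffices to let
$N\to\infty$.

The closest earlier work is that of {\sc Y.-P.~Choi} and {\sc R.~Shvydkoy}
\cite{CS} on a kinetic--fluid system in dimensions one and two. The idea of
projecting only $\vw$, while computing the drift $\nabla\varphi(\vr)$ from the
solution of a parabolic mass equation, appears there, and we do not claim it.
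Before that, {\sc A.~J\"ungel} \cite{Ju} applied a Galerkin method to the
effective velocity of the quantum Navier--Stokes system; see also \cite{GL}.
The approximate system of \cite{CS} still contains regularized viscosities,
damping and capillary terms, and further auxiliary terms that vanish with the
Galerkin parameter. Our contribution is to show that the theorems of \cite{BDZ}
need none of these. We also avoid quasilinear parabolic theory and the
iteration of a local existence result: the density is obtained from a linear
equation with bounded coefficients, in a class just regular enough for the
entropy computation.

That computation is the one of \cite{BD04,BDZ}, the inversion of the mass
matrix is as in \cite{FNP}, and the compactness argument adapts ideas of
\cite{BD07,BDG,MV}. All of them are carried out in full below. Apart from
textbook facts on integration and Sobolev spaces, we use two results without
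proof. The first is Schauder's theorem: a continuous map of a nonempty closed
convex subset of a Banach space into itself, with relatively compact range, has
a fixed point. The second is that a linear uniformly parabolic scalar equation
on the torus, with smooth coefficients and data, has a smooth solution that
obeys the maximum principle \cite{LSU}.

\section{The barotropic Navier--Stokes system}

Let $\Omega=\mathbb T^3$ have measure one, let $T>0$ be arbitrary, and put
$Q=(0,T)\times\Omega$. We write $L^pX$ for $L^p(0,T;X(\Omega))$. Our conventions
are $(\nabla\vu)_{ij}=\partial_ju_i$ and $(\Div M)_i=\partial_jM_{ij}$. The
symmetric and antisymmetric parts of $\nabla\vu$ are $D(\vu)$ and $A(\vu)$. The
system is
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\pt\vr+\Div(\vr\vu)=0,\\
&\pt(\vr\vu)+\Div\bF+r_1\vr|\vu|\vu=0,\\
&(\vr,\vr\vu)|_{t=0}=(\vr^0,\vm^0),
\end{aligned}\right.
\end{equation}
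where
\[
 \bF=\bF(\vr,\vu)=\vr\vu\otimes\vu-\bS+p(\vr)\bI,\qquad
 \bS=2\mu(\vr)D(\vu)+\lambda(\vr)\Div\vu\,\bI,
\]
and
\begin{equation}\label{BD}
 \lambda(s)=2\bigl(s\mu'(s)-\mu(s)\bigr).
\end{equation}
The internal energy is defined by $s^2e'(s)=p(s)$. There are two models.

\medskip
\noindent{\bf 1) Singular pressure.} Here $r_1=0$, and $p\in C^1(0,\infty)$
satisfies, with $c_1,c_2,\vr^*>0$,
\begin{equation}\label{cold}
 p'(s)=c_1s^{-\gamma^--1}\quad(s\le\vr^*),\qquad
 p'(s)=c_2s^{\gamma^+-1}\quad(s>\vr^*).
\end{equation}

\noindent{\bf 2) Turbulent drag.} Here $r_1>0$ and $p(s)=as^\gamma$, with $a>0$
and $\gamma>1$.

\subsection{Definition of a global $\kappa$-entropy solution}

Fix $\kappa\in(0,1)$ and set
\[
 \vv=2\nabla\varphi(\vr)=\frac{2\nabla\mu(\vr)}{\vr},\qquad \vw=\vu+\kappa\vv .
\]
The $\kappa$-entropy and its dissipation are
\begin{align*}
 \cE&=\iO\Bigl(\frac{\vr|\vw|^2}{2}+\kappa(1-\kappa)\frac{\vr|\vv|^2}{2}
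        +\vr e(\vr)\Bigr),\\
 \cD&=\iO\Bigl((1-\kappa)\bigl(2\mu|D(\vu)|^2+\lambda|\Div\vu|^2\bigr)
   +2\kappa\mu|A(\vu)|^2+2\kappa\frac{\mu'p'}{\vr}|\nabla\vr|^2\Bigr).
\end{align*}
We denote by $\cE^0$ the entropy of the data $(\vr^0,\vm^0)$.

\begin{df}\label{def}
A pair $(\vr,\vu)$ with $\vr\ge0$ is a global $\kappa$-entropy solution of the
first model if $\vr$ and $\vr\vu$ are weakly continuous from $[0,T]$ into
$L^1(\Omega)$, $\bF\in L^1(Q)$,
\begin{align}
 &\int_Q(\vr\,\pt\xi+\vr\vu\cdot\nabla\xi)+\iO\vr^0\xi(0)=0,\label{wmass}\\
 &\int_Q(\vr\vu\cdot\pt\vf+\bF:\nabla\vf)+\iO\vm^0\cdot\vf(0)=0\label{wmom}
\end{align}
for all smooth $\xi,\vf$ compactly supported in $[0,T)\times\Omega$, and
\begin{equation}\label{ent}
 \cE(t)+\int_0^t\cD\le\cE^0\qquad\text{for every }t\in[0,T].
\end{equation}
\end{df}

\begin{rmk}
In \cite{BDZ} the left side of \eqref{ent} is displayed as
$\sup_t\cE(t)+\int_0^T\cD$. This has to be read as \eqref{ent}, since otherwise
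the value $t=0$ would force $\cD=0$.
\end{rmk}

\subsection{Main results}

As in \cite{BDZ}, the data satisfy
\begin{equation}\label{data}
 \vr^0\ge0,\qquad \vr^0,\ \vr^0e(\vr^0)\in L^1(\Omega),\qquad
 \frac{\nabla\mu(\vr^0)}{\sqrt{\vr^0}},\ \frac{\vm^0}{\sqrt{\vr^0}}\in L^2(\Omega),
\end{equation}
where $\vm^0$ and both quotients vanish on $\{\vr^0=0\}$. On the viscosities we
assume \eqref{BD} and, for some $\nu\in(0,1)$,
\begin{equation}\label{H}
 \mu\in C^1([0,\infty)),\qquad\mu(0)=0,\qquad\mu'\ge\nu,\qquad
 \nu\mu\le2\mu+3\lambda\le\mu/\nu .
\end{equation}
Since $2\mu+3\lambda=6s\mu'-4\mu$, it follows that
\begin{equation}\label{Hc}
 \mu(s)\ge\nu s,\qquad \tfrac23\mu(s)\le s\mu'(s)\le C\mu(s),\qquad
 |\lambda(s)|\le C\mu(s).
\end{equation}

\subsubsection{The system with singular pressure}

\begin{thm}\label{T1}
Let $0<\kappa<1$. Assume \eqref{BD}, \eqref{data}, \eqref{H}, and \eqref{cold}
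with $\gamma^+,\gamma^->1$. Then the first model has a global $\kappa$-entropy
solution. Moreover $\vr>0$ a.e.\ and $\vu\in L^2W^{1,q}$ for some $q>1$, so
$\nabla\vu$ is an ordinary weak gradient.
\end{thm}

\begin{rmk}
Theorem \ref{T1} contains \cite[Theorem 1]{BDZ}. The hypotheses there include
$\mu\in C^1([0,\infty))$, $\mu(0)=0$, $\mu'\ge c>0$, $\gamma^+>1$, and
\[
 \mu\ge c_0s^n,\quad 2\mu+3\lambda\ge s^n\quad(s<\vr^*),\qquad
 \mu\simeq2\mu+3\lambda\simeq s^m\quad(s\ge\vr^*),
\]
with $n<(\gamma^-+1)/2$. The ratio $(2\mu+3\lambda)/\mu=6s\mu'/\mu-4$ is then
positive and continuous on $(0,\infty)$, tends to $2$ as $s\to0$, and lies
between two positive constants for $s\ge\vr^*$. This gives \eqref{H}. Also,
$\mu(s)=O(s)$ near zero forces $n\ge1$, so $\gamma^->2n-1\ge1$. The other
conditions imposed in \cite{BDZ} on $m$, $n$, $\gamma^-$ and $\lambda$ are not
needed.
\end{rmk}

\subsubsection{The system with turbulent drag}

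In the second model vacuum may occur. We set $\vu$ and all quotients by $\vr$
or $\mu(\vr)$ equal to zero on $\{\vr=0\}$. As in \cite{LV,BVY}, the expression
$\sqrt{\mu(\vr)}\nabla\vu$ in $\bS$ and $\cD$ stands for a matrix field
$\bG\in L^2(Q)$ that vanishes on $\{\vr=0\}$ and satisfies
\begin{equation}\label{G}
 \frac{h(\vr)}{\sqrt{\mu(\vr)}}\,\bG
 =\nabla\bigl(h(\vr)\vu\bigr)-\sqrt\vr\,\vu\otimes\frac{\nabla h(\vr)}{\sqrt\vr}
 \qquad\text{for }h=\mu\text{ and }h=\lambda
\end{equation}
in the sense of distributions. Definition \ref{def} is adapted by adding
$-r_1\int_Q\vr|\vu|\vu\cdot\vf$ to the left side of \eqref{wmom} and replacing
\eqref{ent} by
\begin{equation}\label{entd}
 \cE(t)+\int_0^t\cD+r_1\int_0^t\!\!\iO\vr|\vu|^3
 \le\cE^0+2\kappa r_1\int_0^t\!\!\iO B\bigl(\sqrt{\mu(\vr)}\,\vu\bigr):\bG .
\end{equation}
Here $B(y)=|y|\bI+y\otimes y/|y|$ is the derivative of $y\mapsto|y|y$, with
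$B(0)=0$.

\begin{thm}\label{T2}
Let $0<\kappa<1$. Assume \eqref{BD}, \eqref{data}, \eqref{H},
$\lambda\in C^1([0,\infty))$, $|\lambda'|\le\mu'/\nu$, and
\begin{equation}\label{growth}
 \mu(s)\le Cs^{(\gamma+2)/3}\qquad(s\ge1).
\end{equation}
Then the second model has a global $\kappa$-entropy solution.
\end{thm}

\begin{rmk}
Theorem \ref{T2} contains \cite[Theorem 2]{BDZ}. The exponent
$2/3+1/(3\eta)$, $\eta>1/\gamma$, assumed there is smaller than the one in
\eqref{growth}. The condition $\mu(0)\ge0$ assumed there implies $\mu(0)=0$,
because $2\mu+3\lambda\ge\nu\mu$ at $s=0$.
\end{rmk}

\subsection{Change of variable and $\kappa$-entropy}

Let $X_N$ be the space of $\mathbb R^3$-valued trigonometric polynomials of
degree at most $N$, with the $L^2$ norm $\|\cdot\|$. Put
\[
 \cW=L^2H^2\cap H^1(0,T;L^2(\Omega)),\qquad Y=L^2H^1\cap L^4(Q).
\]
The space $\cW$ embeds continuously in $C([0,T];H^1)$ and compactly in
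$C([0,T];L^2)\cap L^2H^1$. We call $(\vr,\vu)$ \emph{admissible} if
\[
 \vr>0,\qquad \vr,\ 1/\vr\in L^\infty(Q),\qquad \mu(\vr)\in\cW,\qquad
 \vw\in H^1(0,T;X_N).
\]
The same terminology applies on a shorter time interval.

The Gagliardo--Nirenberg inequality
$\|\nabla f\|_{L^4}^2\le C\|f\|_{L^\infty}\|f\|_{H^2}$ shows that an admissible
pair has $\nabla\mu(\vr)\in Y$. Since $\mu$ is a $C^1$ diffeomorphism of
$(0,\infty)$, we get $\nabla\vr\in L^4(Q)$ and $\pt\vr\in L^2(Q)$. Multiplication
by $\vr$ or $1/\vr$ is therefore continuous on $Y$, and
\begin{equation}\label{reg}
 \vu,\vv,\vw\in Y,\qquad \bF\in L^2(Q),\qquad
 \pt(\vr\vv),\ \pt(\vr\vw)\in L^2H^{-1}.
\end{equation}

\begin{lem}\label{Lent}
Let $(\vr,\vu)$ be admissible with $\pt\vr+\Div(\vr\vu)=0$, and let
$\cR=\pt(\vr\vu)+\Div\bF\in L^2H^{-1}$. Then $\cE$ is absolutely continuous and
\[
 \Dt\cE+\cD=\langle\cR,\vw\rangle .
\]
\end{lem}

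\begin{proof}
Let $\vz$ be $\vv$ or $\vw$, and let $\vj=\vr\vz$. We first claim that
\begin{equation}\label{kin}
 \Dt\iO\frac{|\vj|^2}{2\vr}
 =\langle\pt\vj,\vz\rangle-\frac12\iO\pt\vr\,|\vz|^2
 =\bigl\langle\pt(\vr\vz)+\Div(\vr\vz\otimes\vu),\vz\bigr\rangle .
\end{equation}
The first equality is the product rule when $\vj$ is replaced by a spatial
mollification $\vj_\varepsilon$ and $\vz$ by $\vj_\varepsilon/\vr$. Its
time-integrated form passes to the limit, since $\vj_\varepsilon/\vr\to\vz$ in
$Y$, $\pt\vj_\varepsilon\to\pt\vj$ in $L^2H^{-1}$, and
$\vj_\varepsilon(t)\to\vj(t)$ in $L^2$ for each $t$. The second equality is the
mass equation tested against $|\vz|^2/2$.

Multiplying the mass equation by $\mu'(\vr)$ and using \eqref{BD}, we find
$\pt\mu+\Div(\mu\vu)+\frac12\lambda\Div\vu=0$. Apply $2\partial_i$ and use
$2\partial_i(\mu u_j)=\vr v_iu_j+2\mu\,\partial_iu_j$. This gives
\begin{equation}\label{eqv}
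 \pt(\vr\vv)+\Div(\vr\vv\otimes\vu)=\Div\bigl(2\mu A(\vu)-\bS\bigr).
\end{equation}
Adding $\kappa$ times \eqref{eqv} to the definition of $\cR$, we obtain
\begin{equation}\label{eqw}
 \pt(\vr\vw)+\Div(\vr\vw\otimes\vu)
 =\Div\bigl((1-\kappa)\bS+2\kappa\mu A(\vu)\bigr)-\nabla p+\cR .
\end{equation}
Both equations hold in $L^2H^{-1}$ by \eqref{reg}. Test \eqref{eqw} with $\vw$
and \eqref{eqv} with $\kappa(1-\kappa)\vv$, and add. The matrix $\nabla\vv$ is
symmetric and $\vw-\kappa\vv=\vu$, so \eqref{kin} yields
\[
 \Dt\iO\frac\vr2\bigl(|\vw|^2+\kappa(1-\kappa)|\vv|^2\bigr)
 +\iO\bigl((1-\kappa)\bS:\nabla\vu+2\kappa\mu|A(\vu)|^2+\nabla p\cdot\vw\bigr)
 =\langle\cR,\vw\rangle .
\]
Finally, $s\,(se(s))''=p'(s)$ and the mass equation give
$\iO\nabla p\cdot\vu=\Dt\iO\vr e(\vr)$, while
$\nabla p\cdot\vv=2\mu'p'|\nabla\vr|^2/\vr$.
\end{proof}

We shall use the identity
\begin{equation}\label{sq}
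 2\mu|D(\vu)|^2+\lambda|\Div\vu|^2
 =2\mu\bigl|D(\vu)-\tfrac13\Div\vu\,\bI\bigr|^2
  +\tfrac13(2\mu+3\lambda)|\Div\vu|^2 .
\end{equation}
Put $\Pi(s)=s^{\gamma^+}+s^{-\gamma^-}$ in the first model and
$\Pi(s)=s^\gamma$ in the second. In both cases
\[
 |p|+s|\Pi'|\le C\Pi,\qquad sp'\ge c\,\Pi,\qquad se(s)\ge c\,\Pi-C .
\]
Together with \eqref{H} and \eqref{sq}, this gives
\begin{equation}\label{coer}
\begin{aligned}
 &\iO\Bigl(\vr|\vu|^2+\vr|\vw|^2+\frac{|\nabla\mu(\vr)|^2}{\vr}+\Pi(\vr)\Bigr)
   \le C\,\cE+C,\\
 &\iO\Bigl(\mu(\vr)|\nabla\vu|^2+\bigl|\nabla\sqrt{\Pi(\vr)}\bigr|^2\Bigr)
   \le C\,\cD .
\end{aligned}
\end{equation}

\section{Construction of solutions}\label{Sconstr}

This section proves Theorem \ref{T1}. We truncate the initial density and
adjust the initial momentum by setting
\[
 \vr_N^0=\min\bigl\{N,\max\{\vr^0,1/N\}\bigr\},\qquad
 \vg=\frac{\vm^0+2\kappa\nabla\mu(\vr^0)}{\sqrt{\vr^0}},\qquad
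 \vm_N^0=\sqrt{\vr_N^0}\,\vg-2\kappa\nabla\mu(\vr_N^0).
\]
Since $\nabla\mu(\vr_N^0)=\mathbf 1_{\{1/N<\vr^0<N\}}\nabla\mu(\vr^0)$, we have
$\mu(\vr_N^0)\in H^1$, and $(\vr_N^0,\vm_N^0)\to(\vr^0,\vm^0)$ in $L^1$. The
approximate problem is to find an admissible pair such that
\begin{gather}
 \pt\vr+\Div(\vr\vu)=0,\qquad\vr(0)=\vr_N^0,\label{A1}\\
 \iO(\vr\vu)(t)\cdot\vf=\iO\vm_N^0\cdot\vf
   +\int_0^t\!\!\iO\bF(\vr,\vu):\nabla\vf
 \qquad\text{for all $t$ and all }\vf\in X_N.\label{A2}
\end{gather}

\subsection{Existence of approximate solutions}

\noindent{\bf A priori bound.} Let $(\vr,\vu)$ solve \eqref{A1}--\eqref{A2} on
some interval $[0,\tau]\subset[0,T]$. At $t=0$, equation \eqref{A2} says that
$\vw(0)$ is the element $\vw_N^0\in X_N$ determined by
\[
 \iO\vr_N^0\vw_N^0\cdot\vf=\iO\sqrt{\vr_N^0}\,\vg\cdot\vf
 \qquad(\vf\in X_N).
\]
The choice $\vf=\vw_N^0$ gives $\iO\vr_N^0|\vw_N^0|^2\le\iO|\vg|^2$. The function
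$se(s)$ is convex and bounded below, and $\vr_N^0$ lies between $\vr^0$ and $1$.
So $\iO\vr_N^0e(\vr_N^0)\to\iO\vr^0e(\vr^0)$ by dominated convergence, and
$\cE(0)\le\cE^0+\epsilon_N$ with $\epsilon_N\to0$ depending only on the data.

By \eqref{A2}, $\cR(t)$ annihilates $X_N$ for a.e.\ $t$. Since $\vw(t)\in X_N$,
Lemma \ref{Lent} gives
\begin{equation}\label{entN}
 \cE(t)+\int_0^t\cD=\cE(0)\le\cE^0+\epsilon_N\qquad(0\le t\le\tau).
\end{equation}
Now $\|\vw\|_{L^1}^2\le\iO\vr^{-1}\iO\vr|\vw|^2$, and the right side is bounded
by \eqref{coer} because $\gamma^->1$. All norms on $X_N$ are equivalent, so
\begin{equation}\label{RN}
 \|\vw(t)\|\le R_N\qquad(0\le t\le\tau),
\end{equation}
with $R_N$ independent of $\tau$ and of the solution.

\medskip
\noindent{\bf The mass equation.} In terms of $\vw$, equation \eqref{A1} reads
$\pt\vr+\Div(\vr\vw)=2\kappa\Delta\mu(\vr)$. Multiplied by $\mu'(\vr)$, it
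becomes an equation for $\sigma=\mu(\vr)$:
\begin{equation}\label{sig}
 \pt\sigma+\vw\cdot\nabla\sigma
 +\Bigl(\frac{\vr\mu'(\vr)}{\mu(\vr)}\Div\vw\Bigr)\sigma
 =2\kappa\mu'(\vr)\Delta\sigma,\qquad\sigma(0)=\sigma^0:=\mu(\vr_N^0).
\end{equation}
Because it is in nondivergence form, its linearization can be solved in $\cW$
without any regularity of the coefficients.

\begin{lem}\label{Llin}
Let $\alpha,\beta,\vb$ be bounded and measurable on $Q$, with
$\alpha\ge\alpha_0>0$ and $|\beta|\le L$. Let $\sigma^0\in H^1\cap L^\infty$ with
$\inf\sigma^0>0$. Then the problem
\[
 \pt\sigma+\vb\cdot\nabla\sigma+\beta\sigma=\alpha\Delta\sigma,\qquad
 \sigma(0)=\sigma^0
\]
has a unique solution in $\cW$. Its norm is bounded in terms of $T$, $\alpha_0$,
$\|\sigma^0\|_{H^1}$ and the sup norms of the coefficients, and
\begin{equation}\label{max}
 e^{-LT}\inf\sigma^0\le\sigma\le e^{LT}\sup\sigma^0 .
\end{equation}
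\end{lem}

\begin{proof}
For a solution in $\cW$, multiplication by $\sigma-\Delta\sigma$ and Young's
inequality give
\[
 \Dt\|\sigma\|_{H^1}^2+\alpha_0\|\Delta\sigma\|_{L^2}^2\le C\|\sigma\|_{H^1}^2 .
\]
This proves uniqueness and, with the equation, the bound in $\cW$. For
existence, mollify the coefficients and $\sigma^0$, preserving their bounds. The
resulting smooth solutions satisfy \eqref{max} and are bounded in $\cW$. The
coefficients converge boundedly a.e.\ along a subsequence, so a weak limit in
$\cW$ solves the problem.
\end{proof}

\begin{prop}\label{Pex}
For every $N$, problem \eqref{A1}--\eqref{A2} has an admissible solution on
$[0,T]$.
\end{prop}

\begin{proof}
Fix $R>\max\{R_N,\|\vw_N^0\|\}$, and let $\pi$ be the nearest-point projection
of $X_N$ onto its closed ball of radius $R$. By \eqref{Hc} there is $L$ such that
$|s\mu'(s)\Div\vf/\mu(s)|\le L$ for all $s>0$ and all $\vf$ in this ball. Let $K$
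be the closed convex set of pairs
$(\bar\sigma,\bar\vw)\in L^2(Q)\times C([0,T];X_N)$ such that $\bar\sigma$
satisfies \eqref{max} and $\|\bar\vw(t)\|\le R$ for all $t$.

Given $(\bar\sigma,\bar\vw)\in K$, replace $(\vr,\vw)$ in the coefficients of
\eqref{sig} by $(\mu^{-1}(\bar\sigma),\bar\vw)$, and let $\sigma$ be the solution
given by Lemma \ref{Llin}. Put $\vr=\mu^{-1}(\sigma)$ and
$\vu=\bar\vw-2\kappa\nabla\sigma/\vr$. Define $\vz(t)\in X_N$ by the linear system
\begin{equation}\label{z}
 \iO\vr(t)\vz(t)\cdot\vf
 =\iO\bigl(\vm_N^0+2\kappa\nabla\sigma(t)\bigr)\cdot\vf
  +\int_0^t\!\!\iO\bF(\vr,\vu):\nabla\vf\qquad(\vf\in X_N).
\end{equation}
Then $\mathcal T(\bar\sigma,\bar\vw)=(\sigma,\pi\vz)$ maps $K$ into itself.

\emph{The range is relatively compact.} Uniformly on $K$, the density $\vr$ lies
between two positive constants and $\sigma$ is bounded in $\cW$. As in
\eqref{reg}, $\vu$ is then bounded in $Y$ and $\bF$ in $L^2(Q)$. The matrix of
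\eqref{z} is uniformly positive definite. Its entries are bounded in $H^1(0,T)$,
and so is the right side, since
$\iO\nabla\sigma\cdot\vf=-\iO\sigma\Div\vf$. Hence $\vz$ and $\pi\vz$ are bounded
in $H^1(0,T;X_N)$, which embeds compactly in $C([0,T];X_N)$.

\emph{The map is continuous.} Let
$(\bar\sigma_k,\bar\vw_k)\to(\bar\sigma,\bar\vw)$ in $K$. Along a subsequence the
coefficients of the linear problems converge boundedly a.e. By uniqueness,
$\sigma_k\wto\sigma$ in $\cW$, hence strongly in $C([0,T];L^2)\cap L^2H^1$. So
$\vu_k\to\vu$ strongly in $L^2(Q)$ and weakly in $L^2H^1$, and $\bF_k\wto\bF$ in
$L^2(Q)$. By \eqref{z}, $\vz_k(t)\to\vz(t)$ for each $t$, and the convergence is
uniform by compactness. The limit does not depend on the subsequence.

Schauder's theorem gives a fixed point $(\sigma,\vw)$. It satisfies \eqref{sig},
that is \eqref{A1}, and $\vw=\pi\vz$. Since $\vz(0)=\vw_N^0$, there is a largest
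interval $[0,\tau]$, with $\tau>0$, on which $\|\vz\|\le R$. On it $\vw=\vz$, so
\eqref{z} is \eqref{A2}. Then \eqref{RN} gives $\|\vz(\tau)\|\le R_N<R$, which
forces $\tau=T$.
\end{proof}

\subsection{Passage to the limit $N\to\infty$}

Let $(\vr_N,\vu_N)$ be given by Proposition \ref{Pex}, and write
$\vm_N=\vr_N\vu_N$, $\mu_N=\mu(\vr_N)$, $\Pi_N=\Pi(\vr_N)$. In this subsection
all bounds are uniform in $N$, and those in $L^\infty(0,T)$ hold for every $t$.

\medskip
\noindent{\bf Uniform estimates.} By \eqref{entN} and \eqref{coer},
\begin{equation}\label{B1}
 \|\sqrt{\vr_N}\,\vu_N\|_{L^\infty L^2}
 +\Bigl\|\frac{\nabla\mu_N}{\sqrt{\vr_N}}\Bigr\|_{L^\infty L^2}
 +\|\sqrt{\mu_N}\,\nabla\vu_N\|_{L^2(Q)}
 +\|\sqrt{\Pi_N}\|_{L^\infty L^2\cap L^2H^1}\le C .
\end{equation}
The embedding $H^1\subset L^6$ and the inequality
$\iO\Pi_N^{5/3}\le\|\Pi_N\|_{L^1}^{2/3}\|\Pi_N\|_{L^3}$ give
\begin{equation}\label{B2}
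 \|\Pi_N\|_{L^1L^3}+\|\Pi_N\|_{L^{5/3}(Q)}+\|p(\vr_N)\|_{L^{5/3}(Q)}\le C .
\end{equation}

By \eqref{Hc}, the function $f(s)=\mu(s)/\sqrt s$ satisfies
$0<f'\le\mu'/\sqrt s$, so $\nabla f(\vr_N)$ is bounded in $L^\infty L^2$. The mass
is bounded, so at each time $f(\vr_N)\le C$ on a set of measure at least $1/2$.
The Poincar\'e--Sobolev inequality therefore bounds $f(\vr_N)$ in $L^\infty L^6$.
As $f(s)^2\ge\nu\mu(s)\ge\nu^2s$, both $\mu_N$ and $\vr_N$ are bounded in
$L^\infty L^3$. We also have $|\nabla\vr_N|\le C|\nabla\mu_N|$,
$|\bS_N|\le C\mu_N|\nabla\vu_N|$ and
\[
 |\nabla\vm_N|\le C\sqrt{\vr_N}\,\bigl|\sqrt{\mu_N}\,\nabla\vu_N\bigr|
 +C\,\bigl|\sqrt{\vr_N}\,\vu_N\bigr|\,\frac{|\nabla\mu_N|}{\sqrt{\vr_N}} .
\]
H\"older's inequality and \eqref{B1} now yield
\begin{equation}\label{B3}
 \|(\vr_N,\mu_N)\|_{L^\infty L^3\cap L^\infty W^{1,3/2}}
 +\|\vm_N\|_{L^\infty L^{3/2}\cap L^2W^{1,1}}+\|\bS_N\|_{L^2L^{3/2}}\le C .
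\end{equation}

The singular pressure gives two more bounds. By \eqref{B1} and \eqref{B2},
$\vr_N^{-1/2}\le\Pi_N^{1/(2\gamma^-)}$ is bounded in
$L^\infty L^{2\gamma^-}\cap L^2L^{6\gamma^-}$. Multiply it by
$\sqrt{\vr_N}\,\vu_N$ and by $\sqrt{\vr_N}\,\nabla\vu_N$. This bounds $\vu_N$ in
$L^2W^{1,q}$ and $\nabla\vu_N$ in $L^1L^{q_1}$, hence $\vu_N$ in $L^1L^{q_2}$,
where
\[
 \frac1q=\frac12+\frac1{2\gamma^-}<1,\qquad
 \frac1{q_1}=\frac12+\frac1{6\gamma^-},\qquad
 \frac1{q_2}=\frac16+\frac1{6\gamma^-}.
\]
For $r=\frac73-\frac1{3\gamma^-}>2$ we have $\frac{r-1}2+\frac16+\frac1{q_2}=1$,
so
\[
 \iO|\sqrt{\vr_N}\,\vu_N|^r
 \le\|\sqrt{\vr_N}\,\vu_N\|_{L^2}^{r-1}\|\sqrt{\vr_N}\|_{L^6}\|\vu_N\|_{L^{q_2}}.
\]
Integrating in time, we conclude that
\begin{equation}\label{B4}
 \|\vu_N\|_{L^2W^{1,q}}+\|\sqrt{\vr_N}\,\vu_N\|_{L^r(Q)}\le C,\qquad q>1,\quad r>2.
\end{equation}

\medskip
\noindent{\bf Compactness.} The flux $\bF_N$ is bounded in $L^{5/3}L^1$. By
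\eqref{A1} and \eqref{A2}, each fixed Fourier coefficient of $\vr_N$ and of
$\vm_N$ is therefore bounded in $W^{1,5/3}(0,T)$ for large $N$. Along a diagonal
subsequence, each of them converges uniformly on $[0,T]$. By \eqref{B3} and
Rellich's theorem, there are weakly continuous $\vr$ and $\vm$ such that, for
every $t$,
\begin{equation}\label{C1}
 \vr_N(t)\to\vr(t)\ \text{in }L^2,\qquad
 \bigl(\vm_N,\nabla\mu_N\bigr)(t)\wto\bigl(\vm,\nabla\mu(\vr)\bigr)(t)
 \ \text{in }L^{3/2}.
\end{equation}
Let $F_k$ be the Fej\'er kernel. For fixed $k$, the sequence $F_k*\vm_N$ converges
uniformly on $Q$. Moreover
\[
 \|\vm_N-F_k*\vm_N\|_{L^1(Q)}\le\|\nabla\vm_N\|_{L^1(Q)}\iO|y|F_k(y)\,\mathrm dy ,
\]
which tends to zero as $k\to\infty$, uniformly in $N$. Hence $\vm_N\to\vm$ in
$L^1(Q)$. After a further extraction,
\begin{equation}\label{C2}
 \vr_N\to\vr\ \text{ and }\ \vm_N\to\vm\ \text{ a.e.\ in }Q,\qquad
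 \nabla\mu_N\wto\nabla\mu(\vr)\ \text{in }L^{3/2}(Q).
\end{equation}

\subsection{Recovering the $\kappa$-entropy solution}\label{Srec}

One elementary fact identifies all the remaining weak limits.

\begin{lem}\label{Lw}
On a set of finite measure, let $f_N\wto f$ in $L^1$, and let $g_N\to g$ in
measure with $g$ finite a.e. If $g_Nf_N$ is bounded in $L^\ell$, where
$1<\ell<\infty$, then $g_Nf_N\wto gf$ in $L^\ell$.
\end{lem}

\begin{proof}
Consider any subsequence along which $g_Nf_N$ converges weakly and $g_N\to g$
a.e. By Egorov's theorem, outside a set of arbitrarily small measure, $g$ is
bounded and $g_N\to g$ uniformly. There the weak limit equals $gf$.
\end{proof}

\noindent{\bf The equations.} Fatou's lemma gives
$\iO\vr(t)^{-\gamma^-}\le C$, so $\vr(t)>0$ a.e.\ for every $t$. Put
$\vu=\vm/\vr$. Then $\vu_N\to\vu$ a.e.\ by \eqref{C2}, and weakly in
$L^2W^{1,q}$ by \eqref{B4}. Vitali's theorem, with \eqref{B2} and \eqref{B4},
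shows that
\[
 p(\vr_N)\to p(\vr),\qquad
 \vr_N\vu_N\otimes\vu_N\to\vr\vu\otimes\vu\qquad\text{in }L^1(Q).
\]
Lemma \ref{Lw} shows that $\mu_N\nabla\vu_N$ and $\lambda(\vr_N)\Div\vu_N$
converge weakly in $L^{3/2}(Q)$ to $\mu(\vr)\nabla\vu$ and
$\lambda(\vr)\Div\vu$. Thus \eqref{A1} gives \eqref{wmass}, and \eqref{A2} gives
\[
 \iO\vm(t)\cdot\vf=\iO\vm^0\cdot\vf+\int_0^t\!\!\iO\bF(\vr,\vu):\nabla\vf
\]
for every $t$ and every trigonometric polynomial $\vf$. Multiply by the
derivative of a smooth function of time that vanishes near $T$, and integrate.
By density of sums of such products in $C^1$, we obtain \eqref{wmom}.

\medskip
\noindent{\bf The entropy inequality.} Fix $t\in[0,T]$. By \eqref{C1} and
Fatou's lemma, $\iO\vr e(\vr)(t)\le\liminf\iO\vr_Ne(\vr_N)(t)$. Use \eqref{sq} and
write $\mu'|\nabla\vr|^2=|\nabla\mu(\vr)|^2/\mu'$. Every other term on the left
side of \eqref{entN} is then the squared $L^2$ norm of a product $g(\vr_N)f_N$,
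where $g$ is continuous on $(0,\infty)$ and
\begin{itemize}
\item for $\cE(t)$, the norm is over $\Omega$, and $f_N$ is a linear combination
 of $\vm_N(t)$ and $\nabla\mu_N(t)$;
\item for $\int_0^t\cD$, the norm is over $(0,t)\times\Omega$, and $f_N$ is a
 linear function of $\nabla\vu_N$ or $\nabla\mu_N$.
\end{itemize}
By Lemma \ref{Lw}, these products converge weakly in $L^2$ to the corresponding
expressions for $(\vr,\vu)$. Lower semicontinuity of the norm turns \eqref{entN}
into \eqref{ent}. This proves Theorem \ref{T1}.\qed

\begin{rmk}
To obtain a single solution on $[0,\infty)$, solve the $N$th problem on $[0,N]$
and extract a diagonal subsequence over bounded time intervals.
\end{rmk}

\section{Navier--Stokes equations with drag}

We now prove Theorem \ref{T2}. Add the term
$-r_1\int_0^t\iO\vr|\vu|\vu\cdot\vf$ to the right sides of \eqref{A2} and
\eqref{z}. In Section \ref{Sconstr}, the negative power in $\Pi$ was used only
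for \eqref{RN}, for \eqref{B4}, and for the positivity of the limit density.
Besides estimating the new term, we have to replace these three steps.

\medskip
\noindent{\bf Approximate solutions.} We now have
\[
 \langle\cR,\vw\rangle=-r_1\iO\vr|\vu|\vu\cdot\vw
 =-r_1\iO\vr|\vu|^3+2\kappa r_1\iO\mu\Div(|\vu|\vu),
\]
and $\mu\Div(|\vu|\vu)=B(\sqrt\mu\,\vu):\sqrt\mu\,\nabla\vu$. By Lemma \ref{Lent},
every approximate solution satisfies \eqref{entd}, with
$\bG=\sqrt\mu\,\nabla\vu$ and with $\cE^0+\epsilon_N$ in place of $\cE^0$. Using
\eqref{coer} and Young's inequality twice, we get
\[
 2\kappa r_1\iO\bigl|B(\sqrt\mu\,\vu):\sqrt\mu\,\nabla\vu\bigr|
 \le\frac12\cD+C\iO\mu|\vu|^2
 \le\frac12\cD+\frac{r_1}2\iO\vr|\vu|^3+C\iO\frac{\mu^3}{\vr^2}.
\]
By \eqref{growth}, and since $\mu(s)=O(s)$ near zero,
\begin{equation}\label{mu3}
 \mu(s)^3/s^2\le C(1+s^\gamma).
\end{equation}
The last integral is thus at most $C\cE+C$. Gronwall's lemma bounds $\cE(t)$,
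$\int_0^t\cD$ and $\int_0^t\iO\vr|\vu|^3$, independently of $N$ and $\tau$.

To recover \eqref{RN}, observe that $\vr(t)$ lies in the weakly compact set of
nonnegative functions with mass $\iO\vr_N^0>0$ and $L^\gamma$ norm at most $C$.
Consider $(\vr,\vf)\mapsto\iO\vr|\vf|^2$ on the product of this set with the unit
sphere of $X_N$. It is continuous, and it is positive because a nonzero
trigonometric polynomial vanishes only on a null set. Hence
$\iO\vr|\vw|^2\ge c_N\|\vw\|^2$ with $c_N>0$, and \eqref{RN} follows. The proof of
Proposition \ref{Pex} now applies, since there $\vr|\vu|\vu$ is bounded in
$L^2(Q)$ and $\vr_k|\vu_k|\vu_k\to\vr|\vu|\vu$ in $L^1(Q)$.

\medskip
\noindent{\bf Passage to the limit.} The drag is bounded in $L^\infty L^1$, so
\eqref{B1}--\eqref{B3}, \eqref{C1} and \eqref{C2} hold with the same proofs. In
particular $p(\vr_N)\to p(\vr)$ in $L^1(Q)$. From
$\vm_N=\sqrt{\vr_N}\,(\sqrt{\vr_N}\,\vu_N)$ we see that $\vm(t)=0$ a.e.\ on
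$\{\vr(t)=0\}$. Put $\vu=\vm/\vr$ on $\{\vr>0\}$ and $\vu=0$ elsewhere. Write
\[
 \sqrt{\mu_N}\,\vu_N=\bigl(\mu_N^3/\vr_N^2\bigr)^{1/6}\cdot\vr_N^{1/3}\vu_N .
\]
The first factor is bounded in $L^{10}(Q)$ by \eqref{mu3} and \eqref{B2}, and it
tends to zero a.e.\ on $\{\vr=0\}$. The second is bounded in $L^3(Q)$. So the
product is bounded in $L^{30/13}(Q)$, tends to zero in measure on $\{\vr=0\}$, and
converges a.e.\ on $\{\vr>0\}$. Since $30/13>2$, and since $s/\mu(s)$ is bounded
and continuous on $[0,\infty)$,
\begin{equation}\label{C3}
 \sqrt{\mu_N}\,\vu_N\to\sqrt{\mu(\vr)}\,\vu,\qquad
 \sqrt{\vr_N}\,\vu_N\to\sqrt\vr\,\vu\qquad\text{in }L^2(Q).
\end{equation}
Hence the convective term and the drag converge in $L^1(Q)$.

Extract a weak $L^2(Q)$ limit of $\bG_N=\sqrt{\mu_N}\,\nabla\vu_N$, and let $\bG$
be its product with $\mathbf 1_{\{\vr>0\}}$. For $h=\mu$ or $h=\lambda$, the
quotient $h(\vr_N)/\sqrt{\mu_N}$ is bounded in $L^6(Q)$ and converges a.e., hence
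in $L^2(Q)$, to a function that vanishes on $\{\vr=0\}$. This gives the limit of
$\bS_N$, and the weak equations follow as in Section \ref{Srec}.

With \eqref{C3}, the same convergence gives the limits of the first two terms in
\eqref{G}, an identity that holds for each $N$ by the product rule. In the third
term, $\nabla h(\vr_N)/\sqrt{\vr_N}$ is bounded in $L^2(Q)$ because
$|h'|\le\mu'/\nu$. On $\{\vr>0\}$ it converges weakly to
$\nabla h(\vr)/\sqrt\vr$ by Lemma \ref{Lw}, while on $\{\vr=0\}$ the factor
$\sqrt{\vr_N}\,\vu_N$ tends to zero in $L^2$. This proves \eqref{G}.

Finally, the right side of \eqref{entd} converges, since
$B(\sqrt{\mu_N}\,\vu_N)\to B(\sqrt{\mu(\vr)}\,\vu)$ in $L^2(Q)$ and the limit
vanishes on $\{\vr=0\}$. On the left side, Fatou's lemma handles $\vr e(\vr)$ and
the cubic term. In the remaining terms we discard the nonnegative contribution
of $\{\vr=0\}$ and apply the argument of Section \ref{Srec} on $\{\vr>0\}$, with
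$\bG_N$ in place of $\nabla\vu_N$. This proves \eqref{entd} for every $t$, and
with it Theorem \ref{T2}.\qed

\end{document}
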